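\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\dib}{\bar\partial}
\newcommand{\Lev}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\begin{document}
\title[Filling a pseudoconvex CR manifold]{Filling a pseudoconvex CR manifold by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of Baracco's theorem: a compact, pseudoconvex, orientable CR submanifold of hypersurface type of $\C^n$ is the $C^\infty$ boundary of a complex manifold, and hence its $\dib_b$ has closed range. We use neither CR orbits, nor minimality, nor propagation, nor the Harvey--Lawson theorem.
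\end{abstract}
\maketitle

\section{Introduction}
Closed range of $\dib_b$ in $L^2$ was established for smooth pseudoconvex boundaries in $\C^n$ by Shaw \cite{S85}, Boas--Shaw \cite{BS86} and Kohn \cite{K86}, whose argument also covers boundaries of complex manifolds. For a compact, pseudoconvex, orientable $M\subset\C^n$ of hypersurface type and of arbitrary codimension, Nicoara \cite{N06} obtained it in CR dimension at least $2$. The remaining case, conjectured in \cite{KN06}, was settled by Baracco \cite{B12}, who showed that $M$ always bounds a complex manifold, so that Kohn's theorem applies. His proof, with its variants in \cite{B12b} and \cite{BS17}, has two parts. First, a complex strip is attached to one side of $M$. This uses the fact that $M$ is a single CR orbit \cite{J95}, extension at minimal points \cite{Tr86}, \cite{Tu88}, and propagation of extendibility \cite{HT83}. Second, the strip is completed to a variety by the theorem of Harvey--Lawson \cite{HL75} or of Rothstein--Sperling \cite{RS66}.

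We keep this division, and carry out both parts with the maximum principle and the local extension theorems of Levi and Remmert--Stein. For the strip, we take the farthest point of $M$ at which extension fails. Near it, we slide a strongly pseudoconvex hypersurface until it touches the singular set of a holomorphic function, and this contradicts Levi's theorem. For the filling, we add analytic sets modulo $2$. The problem becomes a Cousin problem for two open sets, which is solved by shrinking a sphere. Solutions are unique, so there is no monodromy to control. Resolution of isolated singularities and Kohn's theorem enter at the very end, exactly as in \cite{B12}, and are not reproved.

Several ingredients are borrowed. Writing a CR function as a jump of holomorphic functions, in order to extend it, is classical (see \cite{AH72}, \cite{MP06}). Proposition~\ref{levi} is a computation of Diederich--Forn\ae ss type \cite{DF77}. A farthest point also appears in the proof of the single orbit theorem, and the sliding imitates Hopf's strong maximum principle. Lemma~\ref{roth} and the continuation of analytic sets through a family of spheres are due to Rothstein \cite{R55} (see also \cite{F66}, \cite{B12b}). Analytic sets modulo $2$ are a crude form of the holomorphic chains of \cite{HL75}. Our contribution is the way these ideas are combined in Theorem~\ref{strip} and Proposition~\ref{cousin}.

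\section{One-sided extension, filling and the range of $\dib_b$}
Throughout, $M\subset\C^n$ is a smooth compact manifold without boundary, of dimension $2m-1$, and $T^\C M=TM\cap JTM$ has complex rank $m-1\ge1$. We suppose $M$ \emph{pseudoconvex-oriented}: there is a nowhere vanishing real $1$-form $\theta$ on $M$ which annihilates $T^\C M$ and satisfies $d\theta(v,Jv)\ge0$ for $v\in T^\C M$. Treating components separately and enlarging $n$, we may assume that $M$ is connected and $n>m$. Fix a vector field $\tau$ on $M$ with $\theta(\tau)>0$. A \emph{strip} is a smooth submanifold with boundary of $\C^n$ whose interior is complex of dimension $m$, whose boundary is an open subset of $M$, and into which $J\tau$ points.

Given $p\in M$, take unitary affine coordinates $(\zeta,w)\in\C^m\times\C^{n-m}$ centered at $p$, with $T_pM=\{y=0,\ w=0\}$, where $y=\Im\zeta_m$. Near $p$, $M$ is the graph $w=f(\zeta)$ of a smooth CR map on a hypersurface
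\begin{equation}\label{chart}
\Sigma=\{\rho=0\},\qquad \rho=y-h(\zeta_1,\dots,\zeta_{m-1},\Re\zeta_m).
\end{equation}
After changing the sign of $\zeta_m$ if necessary, $\theta$ is a positive multiple of the pull-back of $-d\rho\circ J$. Then $\Sigma$ is pseudoconvex as the boundary of $\{\rho<0\}$, and $J\tau$ projects to this side. Along $M$, a strip has tangent space $TM+JTM$, which projects isomorphically onto $\C^m$. Hence the germs of strips are precisely the graphs of the local extensions $F$ of $f$ which are smooth on $\{\rho\le0\}$ and holomorphic on $\{\rho<0\}$. At each point there is at most one such germ, since the difference of two extensions, continued by $0$, is holomorphic by Morera's theorem.

We write $\Lev_u(\xi)=\sum u_{\zeta_j\bar\zeta_k}\xi_j\bar\xi_k$. The level set of a real function $u$ is \emph{strongly pseudoconvex} at $q$ if $du(q)\ne0$ and $\Lev_u(\xi)>0$ for all $\xi\neq0$ with $\partial u(\xi)=0$ at $q$. We use four textbook facts (see \cite{Ra86}, \cite{C89}, \cite{G58}).

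\begin{itemize}
\item[(a)] (Levi) Let the level set of $u$ be strongly pseudoconvex at $q\in\C^m$, $m\ge2$. A function holomorphic on $\{u>u(q)\}$ near $q$ extends holomorphically to a neighborhood of $q$. Also, $\{u>u(q)\}\cup\{q\}$ contains a germ of complex hypersurface at $q$.
\item[(b)] (Maximum principle) On an analytic set in $\C^n$, the function $|z|$ has no local maximum at a point where the dimension is positive.
\item[(c)] (Remmert--Stein) An analytic subset of $U\setminus\{p\}$ of pure positive dimension has analytic closure in $U$, of the same pure dimension.
\item[(d)] (Gluing) A section of a sheaf over a closed subset of $\C^n$ extends to a neighborhood of that subset.
\end{itemize}

Pseudoconvexity of $M$ is exploited through one computation.

\begin{Pro}\label{levi}
Let $\rho,\varphi$ be smooth real functions near a compact set $\Gamma\subset\C^m$. Assume that $\rho$ defines a smooth pseudoconvex hypersurface and that $\varphi$ is strictly plurisubharmonic. Put $\psi=e^{\lambda\varphi}$ and $u=\rho+\eps\psi$. If $\lambda$ is large, then for every $\eps>0$ the level set of $u$ is strongly pseudoconvex at each point of $\Gamma$ where $|\rho|\le\eps\psi$ and $du\neq0$.
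\end{Pro}

\begin{proof}
There are constants $c,C>0$ such that, on $\Gamma$ and for $|\xi|=1$,
\[
\Lev_\varphi(\xi)\ge c,\qquad \Lev_\rho(\xi)\ge-C\bigl(|\rho|+|\partial\rho(\xi)|\bigr).
\]
Indeed, for small $|\rho|$, moving $\xi$ and its base point by $O(|\rho|+|\partial\rho(\xi)|)$ makes $\xi$ complex tangent to $\{\rho=0\}$, where $\Lev_\rho\ge0$. Elsewhere the second inequality is trivial. Now let $\partial u(\xi)=0$ and put $s=\lambda|\partial\varphi(\xi)|$, so that $|\partial\rho(\xi)|=\eps\psi s$. Where $|\rho|\le\eps\psi$, we get
\[
\Lev_u(\xi)\ge\eps\psi\,(\lambda c+s^2-C-Cs),
\]
which is positive as soon as $\lambda c>C+C^2/4$.
\end{proof}

\begin{Thm}\label{strip}
There is a strip whose boundary is the whole of $M$.
\end{Thm}

\begin{proof}
Let $K$ be the closed set of those points of $M$ which are not in the boundary of any strip. By uniqueness of germs and (d), it suffices to prove that $K$ is empty. Suppose it is not, and let $p$ maximize $|z|$ on $K$. We use the coordinates \eqref{chart} at $p$ and identify $K$, near $p$, with its projection to $\Sigma$.

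Extend $f$ to a smooth map $\tilde f$ such that $\dib\tilde f$ vanishes to infinite order on $\Sigma$ \cite{AH72}. The form equal to $\dib\tilde f$ on $\{\rho\le0\}$ and to $0$ on $\{\rho>0\}$ is smooth and $\dib$-closed. Near $0$ it is therefore $\dib g$ for a smooth map $g$. Thus $g$ is holomorphic on $\{\rho>0\}$ and $\tilde f-g$ is holomorphic on $\{\rho<0\}$. For $q\in\Sigma$ we have
\begin{equation}\label{jump}
q\notin K\iff g|_{\{\rho>0\}}\text{ extends holomorphically across }q.
\end{equation}
In fact, an extension $G$ of $g|_{\{\rho>0\}}$ gives the extension $F=\tilde f-g+G$ of $f$. Conversely, given $F$, the map $g+F-\tilde f$ on $\{\rho\le0\}$ agrees with $g$ on $\Sigma$, and so continues $g|_{\{\rho>0\}}$ by Morera's theorem.

Let $\Phi(\zeta)\in\C^n$ be the point with coordinates $(\zeta,\tilde f(\zeta))$, and put $\varphi=|\Phi|^2-|\zeta|^4$. Since $\Phi$ is an immersion and $\dib\Phi$ is flat at $0$, the function $\varphi$ is strictly plurisubharmonic near $0$. By the choice of $p$,
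\begin{equation}\label{peak}
\varphi<\varphi(0)\quad\text{on }K\setminus\{0\}.
\end{equation}
We work in a small box $Q=Q'\times\{|y|<a\}$ about $0$, with $|h|<a$ on $Q'$, and call the $y$-direction vertical. Let $D$ be the set of points of $Q$ to which $g$ can be continued analytically from $\{\rho>0\}$ down a vertical segment. Continuation along a segment is also valid along nearby parallel segments, so $D$ is open and the result is a holomorphic map $G$ on $D$. The complement $E=Q\setminus D$ lies in $\{\rho\le0\}$, and $E\cap\Sigma=K\cap Q$ by \eqref{jump}. In particular $0\in E$.

Fix a closed ball $\Gamma\subset Q$ centered at $0$, and take $\psi$ and $u=\rho+\eps\psi$ as in Proposition~\ref{levi}. For small $\eps$ we have $\partial u/\partial y>0$ on $\Gamma$, and also
\[
u<u(0)=\eps\psi(0)\quad\text{on }E\cap\partial\Gamma.
\]
This is clear where $\psi<\psi(0)$, because $\rho\le0$ on $E$. The rest of $E\cap\partial\Gamma$ is compact and misses $\Sigma$ by \eqref{peak}, so $\rho$ has a negative upper bound there, and the inequality holds once $\eps$ is small.

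Hence $u|_{E\cap\Gamma}$ attains its maximum at an interior point $q$ of $\Gamma$. From $u(q)>0\ge\rho(q)$ we get $|\rho(q)|<\eps\psi(q)$, so the level set of $u$ is strongly pseudoconvex at $q$. Near $q$, the set $\{u>u(q)\}$ is contained in $D$, and by (a) the map $G$ extends from it to a neighborhood of $q$. This set contains the points immediately above $q$. The vertical continuation therefore reaches $q$, which contradicts $q\in E$.
\end{proof}

We turn to the filling. An \emph{$m$-set} in an open set $U\subset\C^n$ is a closed analytic subset of $U$ of pure dimension $m$, possibly empty. The sum $A+A'$ of two $m$-sets is the union of the irreducible components which belong to exactly one of them. This makes the $m$-sets in $U$ an abelian group in which $A+A=\emptyset$. Since $A+A'$ is the closure in $U$ of the symmetric difference of $A$ and $A'$, addition commutes with restriction to open subsets. We need a local lemma of Rothstein, and include its proof to show that it rests only on (a)--(c).

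\begin{Lem}\label{roth}
Let $B\subset\C^n$ be a closed ball, $U$ a neighborhood of $p\in\partial B$, and $A$ an $m$-set in $U\setminus B$, with $m\ge2$. Then there is an $m$-set $A'$ in a neighborhood $U'$ of $p$ such that $A'\setminus B=A\cap U'$.
\end{Lem}

\begin{proof}
Normalize so that $p=0$ and $B=\{|z|^2\le\Re z_1\}$. The hyperplane $H=\{z_1=0\}$ meets $B$ only at $0$. The union of the components of $A$ lying in $H$ extends by (c), so we may assume there are none. Then $A\cap H$ has pure dimension $m-1\geq1$, and its closure is analytic by (c). After a unitary change of $z_2,\dots,z_n$, and with $z=(\zeta,w)\in\C^m\times\C^{n-m}$, there is thus a small ball $\Delta$ about $w=0$ such that $A$ misses $\{0\}\times\overline\Delta$. For a small ball $P$ about $\zeta=0$, the set $P\times\partial\Delta$ misses $A\cup B$.

Let $B'=\{|\zeta|^2\le\Re\zeta_1\}$ be the projection of $B$. Over $P\setminus B'$, the set $A\cap(P\times\Delta)$ is a finite branched covering, with sheets $w^1(\zeta),\dots,w^d(\zeta)$, $d\geq 0$. It is defined there by
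\begin{equation}\label{poly}
\prod_{j=1}^d\eta\cdot\bigl(w-w^j(\zeta)\bigr)=0\quad\text{for all }\eta\in\C^{n-m}.
\end{equation}
The coefficients of this polynomial in $(\eta,w)$ are holomorphic on $P\setminus B'$. By (a), they extend to $P$ after $P$ is shrunk. Now \eqref{poly} defines an analytic subset of $P\times\Delta$. Its fibers over $P$ are finite, because each coordinate of $w$ satisfies a monic equation. Let $A'$ be the union of its $m$-dimensional components.

It remains to see that the $m$-set $S=A+A'$ in $(P\times\Delta)\setminus B$ avoids a neighborhood of $0$. It lies over $B'$, so $S\cap H$ is contained in the finite set $A'\cap\{\zeta=0\}$. As $m\ge2$, this forces $S\cap H=\emptyset$. Fix a small $\sigma>0$. By compactness, $S$ misses $\{|z|=\sigma,\ |z_1|<\delta\}$ for some $\delta>0$. Suppose that $S$ contains a point $b$ of $U'=\{|z|<\sigma,\ |z_1|<\delta\}$. The compact set $\{z_1=b_1,\ |b|\le|z|\le\sigma\}$ is disjoint from $B$. So $|z|$ attains a maximum on its intersection with $S$, at a point where $|z|<\sigma$. This contradicts (b) for $S\cap\{z_1=b_1\}$.
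\end{proof}

\begin{Pro}\label{cousin}
Let $U_1,U_2$ be open sets covering $\C^n$, and let $Z$ be a bounded $m$-set in $U_1\cap U_2$, with $m\ge2$. Then there are bounded $m$-sets $A_j$ in $U_j$ such that $Z=A_1+A_2$ in $U_1\cap U_2$.
\end{Pro}

\begin{proof}
A \emph{solution over} an open set $V$ is a pair of $m$-sets $A_j$ in $U_j\cap V$ whose sum is $Z$ in $U_1\cap U_2\cap V$. Two solutions over $V$ differ by an $m$-set in $V$, because $A_1+A_1'$ and $A_2+A_2'$ agree on the overlap. By (b), a bounded $m$-set in $V_r=\{|z|>r\}$ is empty, so there is at most one bounded solution over $V_r$. For large $r$ the empty pair is such a solution. Let $r\ge0$ be the infimum of the radii for which one exists. By uniqueness these solutions patch to a bounded solution over $V_r$.

Suppose $r>0$ and let $|p|=r$, say with $p\in U_1$. Extend $A_1$ by Lemma~\ref{roth} to a neighborhood $U'\subset U_1$ of $p$, and put $A_2=Z+A_1$ in $U'\cap U_2$. This extends the solution to $U'$. On their common domain, two such local extensions differ by an $m$-set contained in $\{|z|\le r\}$. By (b), this set does not meet the sphere $|z|=r$, so the extensions have the same germs along the sphere. By (d), the solution extends to a neighborhood of $\{|z|\ge r\}$, contrary to the choice of $r$.

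Therefore $r=0$. The same step, with (c) in place of Lemma~\ref{roth}, extends the solution across the origin.
\end{proof}

\begin{Thm}\label{main}
Let $M\subset\C^n$ be a smooth, compact, pseudoconvex-oriented CR manifold of hypersurface type. Then $M$ is the boundary of a compact complex manifold $X$, smooth up to the boundary, in which a neighborhood of $M$ is a strip. Moreover, $\dib_b:L^2_{0,q}(M)\to L^2_{0,q+1}(M)$ has closed range for every $q$.
\end{Thm}

\begin{Rem}
The manifold $X$ need not lie in $\C^n$. Even for strongly pseudoconvex $M$, the variety bounded by $M$ may cross itself at points of $M$; see \cite{LY98} and the erratum to \cite{B12}. The normalization below separates these extra branches from the strip.
\end{Rem}

\begin{proof}
In the strip of Theorem~\ref{strip} take a collar $M\times[0,1]$, with second coordinate $t$. Put $\rho=-t$ and $u=\rho+\eps e^{\lambda|z|^2}$. Choose $\lambda$ by Proposition~\ref{levi}, applied in finitely many charts covering $M$, in which $\rho$ and $|z|^2$ are extended smoothly across the boundary. For small $\eps$ we have $\partial u/\partial t<0$, and $N=\{u=0\}$ is a graph over $M$, close to $M$ and disjoint from it. By Proposition~\ref{levi}, $N$ is strongly pseudoconvex. The region $Z=\{\rho<0<u\}$ between $M$ and $N$ is a connected complex manifold with closure $Z\cup M\cup N$. It is thus a bounded irreducible $m$-set in $U_1\cap U_2$, where
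\[
U_1=\C^n\setminus M,\qquad U_2=\C^n\setminus N.
\]
Write $Z=A_1+A_2$ as in Proposition~\ref{cousin}.

We claim that $Z\not\subset A_2$. By (b), the maximum of $|z|$ on the compact set $A_2\cup N$ is attained at a point $p\in N$. By (a), $Z\cup\{p\}$ contains a germ of complex manifold of dimension $m-1\ge1$ at $p$. If $Z\subset A_2$, then $|z|$ has a maximum on this germ at $p$, which contradicts (b). This proves the claim. It follows that, in $U_1\cap U_2$, the components of $A_1$ are those of $A_2$ together with one more, namely $Z$.

Let $\tilde A_j\to A_j$ be the normalizations. The spaces
\[
\tilde A_1\qquad\text{and}\qquad(Z\cup M)\sqcup\tilde A_2
\]
map properly, with finite fibers, to $U_1$ and $U_2$ respectively. Normalization is local and separates irreducible components, so the two spaces are canonically isomorphic over $U_1\cap U_2$. Gluing them gives a Hausdorff space $X_0$ with a proper map $\nu:X_0\to\C^n$. The image of $\nu$ is bounded, so $X_0$ is compact. The strip $Z\cup M$ is an open neighborhood of $M$ in $X_0$, and $X_0\setminus M$ is a normal complex space. Its singular locus is a compact analytic set on which $\nu$ is holomorphic with finite fibers, and is therefore finite. By Hironaka's theorem \cite{H64}, \cite{BM97}, there is a proper modification $X\to X_0$, an isomorphism away from these points, with $X$ nonsingular. This is the required manifold.

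Finally, Kohn's theorem \cite[Section 5]{K86} states that if a compact complex manifold with smooth pseudoconvex boundary carries a smooth function which is strictly plurisubharmonic near the boundary, then $\dib_b$ has closed range in $L^2$ on the boundary, in every degree. On $X$, the pull-back of $|\nu|^2$ is such a function, since it equals $|z|^2$ on the strip.
\end{proof}

\end{document}
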